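\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{scholium}[theorem]{Scholium}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\ax}[1]{\ensuremath{\mathrm{#1}}}
\newcommand{\IZF}{\ax{IZF}}\newcommand{\ZF}{\ax{ZF}}\newcommand{\ZFC}{\ax{ZFC}}
\newcommand{\AC}{\ax{AC}}\newcommand{\DC}{\ax{DC}}\newcommand{\RDC}{\ax{RDC}}
\newcommand{\RRS}{\ax{RRS}}\newcommand{\PAx}{\ax{PAx}}\newcommand{\WIC}{\ax{WIC}}
\newcommand{\WISC}{\ax{WISC}}\newcommand{\SDS}{\ax{SDS}}
\newcommand{\T}{\mathbb{T}}\newcommand{\N}{\mathbb{N}}\newcommand{\PP}{\mathbb{P}}
\newcommand{\Pow}{\mathcal{P}}
\newcommand{\Fun}{\Sigma_{\mathrm{Fun}}}
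\newcommand{\val}[1]{[\![#1]\!]}
\newcommand{\cat}{{}^\frown}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\Inst}{Inst}

\title{The exact strength of reflectivity principles\\ for regular theories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Forssell and Lumsdaine showed, over \IZF, that weak reflectivity and joint weak reflectivity of the models of regular theories are equivalent to the choice principles \WIC\ and \WISC\ respectively. The first equivalence assumed the relation reflection scheme, and the second relativised dependent choice.

We show that the first equivalence holds outright, and that the second does not, even over \ZF\ with countable choice. Joint weak reflectivity is instead equivalent to a L\"owenheim--Skolem principle for directed relations, and so over \ZF\ to the existence of a proper class of weakly L\"owenheim--Skolem cardinals. We also confirm their expectation that \WIC\ is strictly weaker than the presentation axiom.
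\end{abstract}

\section{Introduction}

Any structure maps into a model of a given regular theory: one adjoins witnesses for the axioms, and repeats $\omega$ times. This is the \emph{chase}. Under the axiom of choice the resulting map is a weak reflection, meaning that every other map into a model factors through it.

Forssell and Lumsdaine \cite{FL} studied how much choice such reflections need. Their main theorem, over the constructive set theory \IZF, has three parts. Functorial weak reflections exist for all regular theories just if \AC\ holds. Assuming the relation reflection scheme \RRS, weak reflections exist just if every set has a weakly initial cover (\WIC). Assuming relativised dependent choice \RDC, jointly weakly reflective sets of maps exist just if every set has a weakly initial set of covers (\WISC).

The last two parts thus depend on side hypotheses. Here we determine whether these can be dropped, and obtain an unconditional equivalence in each case.

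\medskip
For weak reflections, the side hypothesis is unnecessary. It was used because each stage of the chase calls for a new weakly initial cover, to be picked from a proper class. In Section~\ref{sec:wic} we show that all these covers can be found inside one set, fixed in advance. Ordinary dependent choice then suffices, and that follows from \WIC.

For joint weak reflectivity, \WISC\ is the wrong principle. In Section~\ref{sec:sds} we show that the right one is a statement \SDS\ about small directed subsets, which amounts to a downward L\"owenheim--Skolem theorem with an unspecified bound. Over \ZF\ it says exactly that there is a proper class of weakly L\"owenheim--Skolem cardinals, in the sense of Usuba \cite{Usuba1}.

\medskip
In Section~\ref{sec:separation} we prove that none of the implications
\[ \PAx \;\Rightarrow\; \WIC \;\Rightarrow\; \SDS \;\Rightarrow\; \WISC \]
reverses, where \PAx\ is the presentation axiom. For the last implication we build a model of $\ZF+\WISC$ in which joint weak reflectivity fails for the single axiom $\top\vdash_x\exists y\,S(x,y)$. For the first, whose strictness was expected but left open in \cite[\S5]{FL}, we use sets with truth values in $[0,1]$. The results are collected in Theorem~\ref{thm:main}.

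\section{Preliminaries}

We work in \IZF, which includes Power Set, full Separation and Collection, except where a classical theory is named. Terminology follows \cite{FL}.

\subsection*{Choice principles}

A \emph{cover} is a surjection. A cover of $X$ is \emph{weakly initial} if it factors through every cover of $X$. A set is \emph{projective} if all its covers have sections. We write $X^*$ for the set of finite lists from $X$. A set is \emph{$K$-small} if it is the image of a function defined on a subset of $K$; subsets and images of $K$-small sets are $K$-small.

\begin{definition}\leavevmode
\begin{enumerate}
\item \PAx: every set is covered by a projective set.
\item \WIC: every set has a weakly initial cover.
\item \WISC: every set $X$ has a set of covers such that, for each cover $e$ of $X$, some member of this set factors through $e$.
\item \DC: if $R$ is an entire relation on a set $X$ (that is, $\forall x\,\exists y\,R(x,y)$), then every element of $X$ begins an infinite $R$-chain.
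\item \RDC: the same scheme for definable classes and class relations.
\end{enumerate}
\end{definition}

The scheme \RRS\ says that, given an entire relation on a class, each subset of the class lies in a subset on which the relation is entire. It is provable in \ZF, and \RDC\ is equivalent to $\DC+\RRS$ \cite{Aczel}.

Clearly $\PAx\Rightarrow\WIC$. We also need the following fact from \cite[\S5]{FL}, whose proof goes back to Blass \cite{Blass}.

\begin{proposition}\label{prop:dc}
\WIC\ implies \DC, and hence countable choice.
\end{proposition}

\begin{proof}
Let $R$ be entire on $X$, and $q:C\to X$ a weakly initial cover. Factoring $q$ through the cover $\{(x,c)\mid R(x,qc)\}\to X$ gives $h:C\to C$ with $R(qc,qhc)$ for all $c$. Now iterate $h$, starting from any preimage of the given element.
\end{proof}

\subsection*{Regular theories}

A signature $\Sigma$ is single-sorted and finitary. Its sets of symbols, like the set of axioms of a theory, need not have decidable equality. A \emph{Horn} formula is a finite conjunction of atomic formulas. By the usual normal form \cite[D1.3]{Elephant}, we may take a regular theory $\T$ to be a set of axioms $\tau$ of the form
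\[ \varphi_\tau(\vec x)\vdash_{\vec x}\exists\vec y\,\psi_\tau(\vec x,\vec y), \qquad \varphi_\tau,\psi_\tau\text{ Horn}. \]
For a geometric theory, the conclusions are set-indexed disjunctions of such existential formulas. We write $|A|$ for the carrier of a structure $A$, and $\Fun$ for the set of function symbols.

\begin{definition}
A family of homomorphisms $\eta_i:A\to M_i$ into models of $\T$ is \emph{jointly weakly reflective} if every homomorphism from $A$ to a model of $\T$ factors through some $\eta_i$.
\begin{enumerate}
\item $\T$ satisfies \emph{joint weak reflectivity} if every structure $A$ has a set-indexed such family.
\item $\T$ satisfies \emph{weak reflectivity} if the family can always be taken to be a single map.
\item $\T$ satisfies \emph{functorial weak reflectivity} if these single maps can be given by a functor and a natural transformation.
\end{enumerate}
\end{definition}

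\section{Weak reflections from weakly initial covers}\label{sec:wic}

The difficulty is already visible in the task of building a tower $\cdots\to X_2\to X_1\to X_0$ of weakly initial covers. Given a weakly initial cover $C\to X_0$, we have no control over the size of a weakly initial cover of $C$. The remedy is to shrink $C$. We find an endomorphism $e$ of $C$ over $X_0$ which factors through every cover of $C$, and take $X_1$ to be its image. Classically, $e:C\to X_1$ is then a weakly initial cover, with the same domain as before, and we can repeat.

Constructively, the last step fails, since a cover of a subset need not extend to a cover of the whole set. We repair it using weakly initial covers of truth values, of which we need only a set.

\subsection*{Projective maps}

\begin{definition}
A map $g:C\to D$ is \emph{projective} if it factors through every cover of $D$.
\end{definition}

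So the weakly initial covers are the projective surjections.

\begin{lemma}\label{lem:proj}\leavevmode
\begin{enumerate}
\item If $g$ is projective, so is any composite $hgk$.
\item If $g:C\to D$ is projective, and $(k_d:V_d\to W_d)_{d\in D}$ is a family of projective maps, then the map
\[ \textstyle\sum_{c\in C}V_{gc}\to\sum_{d\in D}W_d,\qquad (c,v)\mapsto(gc,k_{gc}v) \]
is projective.
\item (\WIC.) If $g:C\to D$ is projective and $e:E\to D$ is a cover, then $g=eg'$ for some \emph{projective} $g':C\to E$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), pull a given cover back along $h$, and factor $g$ through the result.

For (2), let $e:E\to\sum_d W_d$ be a cover. For each $d$, the set $L_d$ of maps $l:V_d\to E$ with $e(lv)=(d,k_dv)$ for all $v$ is inhabited, since $k_d$ is projective. Factoring $g$ through the cover $\sum_dL_d\to D$ gives elements $l_c\in L_{gc}$. The required factorisation is $(c,v)\mapsto l_cv$.

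For (3), take a weakly initial cover $w:E'\to E$, and write $g=ewh$. Then $g'=wh$ is projective by (1).
\end{proof}

\subsection*{Bounding the covers}

\begin{definition}
A \emph{bound} is a set $K$ such that $\N\subseteq K$, $K\times K\subseteq K$, and every subset of $1=\{0\}$ has a weakly initial cover whose domain is a subset of $K$. A set is \emph{$K$-presented} if it has a weakly initial cover whose domain is a subset of $K$.
\end{definition}

\begin{lemma}\label{lem:bound}
(\WIC.) Every set is contained in a bound.
\end{lemma}

\begin{proof}
By Collection over $\Pow(1)$, some set contains the domain of a weakly initial cover of each subset of $1$. Let $K_0$ be the union of these domains, $\N$, and the given set. Put $K_{n+1}=K_n\cup(K_n\times K_n)$ and $K=\bigcup_nK_n$.
\end{proof}

\begin{lemma}\label{lem:restrict}
(\WIC; $K$ a bound.) Let $g:C\to D$ be projective, with $C\subseteq K$, and let $S\subseteq D$. Then there is a projective map $C'\to S$, with $C'\subseteq K$, whose image is $S\cap g[C]$.
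\end{lemma}

\begin{proof}
For a set $V$, write $\|V\|=\{0\mid V\text{ is inhabited}\}$. Let $D'$ be the set of pairs $(d,V)\in D\times\Pow(K)$ such that $V\to\|V\|$ is projective, and $V$ is inhabited just if $d\in S$. Since $K$ is a bound, $D'\to D$ is a cover. By Lemma~\ref{lem:proj}(3), $g$ lifts to a projective map $C\to D'$, say $c\mapsto(gc,V_c)$.

Put $C'=\sum_{c\in C}V_c\subseteq K\times K\subseteq K$. In the composite
\[ \textstyle C'\longrightarrow\sum_{(d,V)\in D'}\|V\|\longrightarrow S,\qquad (c,v)\mapsto gc, \]
the first map is projective by Lemma~\ref{lem:proj}(2), so the composite is too. Its image is as stated, since $V_c$ is inhabited just if $gc\in S$.
\end{proof}

\begin{proposition}\label{prop:presented}
(\WIC; $K$ a bound.)
\begin{enumerate}
\item The $K$-presented sets include $\N$, and are closed under subsets, quotients, finite products, finite and countable sums, and $X\mapsto X^*$.
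\item Every $K$-presented set has a weakly initial cover whose domain is a subset of $K$ and is itself $K$-presented.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) The identity of $\N$ is projective, by countable choice. Subsets (including $0$ and $1$) are handled by Lemma~\ref{lem:restrict}, quotients by Lemma~\ref{lem:proj}(1), and binary products by Lemma~\ref{lem:proj}(2) with a constant family.

Given $K$-presented sets $X_n$, countable choice provides weakly initial covers $C_n\to X_n$ with $C_n\subseteq K$. Their sum has domain contained in $\N\times K\subseteq K$, and is weakly initial by Lemma~\ref{lem:proj}(2) with $g=1_\N$. Finite sums and $X^*\cong\sum_nX^n$ are special cases.

(2) Let $q:C\to X$ be a weakly initial cover with $C\subseteq K$. Apply Lemma~\ref{lem:proj}(3) with $q$ as both the projective map and the cover. This gives a projective $e:C\to C$ with $qe=q$. Let $Y=e[C]$. The restriction of $q$ to $Y$ is surjective since $qe=q$, and projective by Lemma~\ref{lem:proj}(1). Finally, Lemma~\ref{lem:restrict}, applied to $e$ and the subset $Y\subseteq C$, shows that $Y$ is $K$-presented.
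\end{proof}

In particular, the $K$-presented subsets of $K$ form a collection family in the sense of Moerdijk and Palmgren \cite{MP}.

\subsection*{The chase}

We now run the chase with covers, as in \cite[\S5]{FL}, but keeping within a bound.

\begin{definition}
For a regular theory $\T$ and a structure $A$, let
\[ \Inst(A)=\{(\tau,\vec a)\in\T\times|A|^*\mid A\models\varphi_\tau(\vec a)\}. \]
Given $q:Y\to\Inst(A)$, let $A[q]$ be obtained from $A$ by freely adjoining, for each $y\in Y$ with $qy=(\tau,\vec a)$, a tuple $\vec b_y$ satisfying $\psi_\tau(\vec a,\vec b_y)$.
\end{definition}

Explicitly, take the $\Sigma$-terms over the elements of $A$ and the entries of the formal tuples $\vec b_y$. Impose the least congruence, and the least relations, which make $A\to A[q]$ a homomorphism and all the $\psi_\tau(\vec a,\vec b_y)$ true. To extend a homomorphism $f:A\to B$ to $A[q]$ is then to give a function assigning to each $y$, with $qy=(\tau,\vec a)$, a tuple $\vec b$ such that $B\models\psi_\tau(f\vec a,\vec b)$. Writing terms in Polish notation, we see that
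\begin{equation}\label{eq:carrier}
|A[q]|\text{ is a quotient of a subset of }\bigl(\Fun+|A|+Y\times\N\bigr)^*.
\end{equation}

\begin{theorem}\label{thm:wic}
\WIC\ holds if and only if every regular theory satisfies weak reflectivity.
\end{theorem}

\begin{proof}
Assume \WIC, and let $\T$ and $A$ be given. By \WIC\ and Lemma~\ref{lem:bound}, there is a bound $K$ for which $\Fun$, $\T$ and $|A|$ are $K$-presented. Define by recursion
\[ \mathcal S_0=\{A\},\qquad \mathcal S_{n+1}=\{B[q]\mid B\in\mathcal S_n,\ Y\subseteq K,\ q:Y\to\Inst(B)\}. \]
These are sets, and so is their union $\mathcal S$.

Call $(B,q)$ a \emph{stage} if $B\in\mathcal S$ has $K$-presented carrier, and $q:Y\to\Inst(B)$ is a weakly initial cover with $Y$ a $K$-presented subset of $K$. The stages form a set. If $B\in\mathcal S$ has $K$-presented carrier, then $\Inst(B)$ is $K$-presented by Proposition~\ref{prop:presented}(1), so by Proposition~\ref{prop:presented}(2) there is a stage $(B,q)$. By \eqref{eq:carrier}, $B[q]\in\mathcal S$ again has $K$-presented carrier. So \DC\ yields stages $(A_n,q_n)$ with $A_0=A$ and $A_{n+1}=A_n[q_n]$. Let $M$ be the colimit of the $A_n$.

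Any tuple satisfying $\varphi_\tau$ in $M$ comes from a tuple satisfying $\varphi_\tau$ in some $A_n$. As $q_n$ is surjective, that tuple has a witness in $A_{n+1}$. Hence $M\models\T$.

Now let $B\models\T$. For any homomorphism $f:A_n\to B$, the set
\[ \{(\tau,\vec a,\vec b)\mid(\tau,\vec a)\in\Inst(A_n),\ B\models\psi_\tau(f\vec a,\vec b)\} \]
covers $\Inst(A_n)$. Factoring $q_n$ through it extends $f$ to $A_{n+1}$. By \DC\ on the set $\sum_n\mathrm{Hom}(A_n,B)$, every homomorphism $A\to B$ therefore extends to $M$.

The converse is proved in \cite{FL} without side hypotheses; we recall the argument. Consider the axiom $P(x)\vdash_x\exists y\,R(x,y)$. Regard a set $X$ as a structure with $P$ full and $R$ empty, and let $\eta:X\to M$ be a weak reflection. Then $Y=\{(x,m)\mid M\models R(\eta x,m)\}$ covers $X$. Any cover $e:E\to X$ gives a model on $X+E$, with $P=X$ and $R=\{(ez,z)\mid z\in E\}$. If $h:M\to X+E$ extends the inclusion of $X$, then $(x,m)\mapsto hm$ factors $Y\to X$ through $e$.
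\end{proof}

\section{Joint weak reflectivity and small directed subsets}\label{sec:sds}

Call a relation $\prec$ on a set $D$ \emph{directed} if for all $x,y\in D$ there is $z\in D$ with $x\prec z$ and $y\prec z$. No other condition is imposed. A subset is directed if the restricted relation is.

\begin{definition}
\SDS\ (\emph{small directed subsets}) is the following statement. For every set $X$ there is a set $K$ such that, for every directed $(D,\prec)$ and every $f:X\to D$, some $K$-small directed subset of $D$ contains $f[X]$.
\end{definition}

Kirst and Zeng \cite{KZ} use a countable principle of this kind, directed dependent choice, in their constructive analysis of the L\"owenheim--Skolem theorem. Ours allows any bound $K$, provided that it does not depend on $D$.

We first pass from directed relations to arbitrary finitary requirements that can always be met.

\begin{lemma}\label{lem:total}
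(\SDS.) For every set $X$ there is a set $K$ with the following property. Let $f:X\to C$, and let $R\subseteq C^*\times C$ relate every list to some element. Then there is a $K$-small $C'\subseteq C$, containing $f[X]$, such that every list from $C'$ is $R$-related to some element of $C'$.
\end{lemma}

\begin{proof}
Take $K_0$ from \SDS\ for $X+\N$, and put $K=K_0\times\N$. Given $f$ and $R$, let $D=\N\times C^*$. Put $(m,s)\prec(n,t)$ if $m<n$, every entry of $s$ occurs in $t$, and every list of at most $m$ entries of $s$ (repetitions allowed) is $R$-related to an entry of $t$. This is directed, as only finitely many choices are needed to find an upper bound.

Let $D'$ be a $K_0$-small directed subset containing all $(0,\langle fx\rangle)$ and all $(n,\langle\rangle)$. Let $C'$ be the set of entries of lists appearing in $D'$; it is $K$-small. Suppose $s'$ is a list from $C'$ of length $k$. Starting from $(k,\langle\rangle)$ and using directedness $k$ times, we find $(m,s)\in D'$ such that $m\ge k$ and $s$ contains all entries of $s'$. Any $(n,t)\in D'$ with $(m,s)\prec(n,t)$ now supplies the required element.
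\end{proof}

\begin{proposition}\label{prop:sds-wisc}
(\SDS.) For every $X$ there is $K$ such that every cover $E\to X$ is surjective on some $K$-small subset of $E$. Hence \WISC\ holds.
\end{proposition}

\begin{proof}
Take $K$ from Lemma~\ref{lem:total}. Given a cover $e:E\to X$, put $C=1+X+E$, with $f$ the inclusion. Let $R(s,c)$ say that if $s=\langle x\rangle$ with $x$ in the summand $X$, then $c$ lies in the summand $E$ and $ec=x$. The hypothesis on $s$ is decidable, so every list is related to something. The subset $C'\cap E$ is as required. For \WISC, take all covers of $X$ whose domain is a subset of $K$.
\end{proof}

The premise of a regular axiom need not be decidable, so we must also handle requirements which are only conditionally solvable. Truth values again provide the means.

\begin{proposition}\label{prop:ls}
(\SDS.) For all sets $X$ and $I$ there is a set $K$ with the following property. For every $f:X\to B$ and $W\subseteq I\times B^*\times B^*$, there is a $K$-small $B'\subseteq B$, containing $f[X]$, such that for all $i\in I$ and $\vec b\in(B')^*$,
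\[ \exists\vec c\in B^*\ W(i,\vec b,\vec c)\quad\Longrightarrow\quad\exists\vec c\in(B')^*\ W(i,\vec b,\vec c). \]
\end{proposition}

\begin{proof}
Apply Proposition~\ref{prop:sds-wisc} to each subset of $1$, collect the resulting sets, and let $U$ be their union. Every set $E$ covers $\|E\|\subseteq1$. So for every $E$ there are $V\subseteq U$ and $h:V\to E$ such that $V$ is inhabited if $E$ is. Take $K$ from Lemma~\ref{lem:total} for the set $X+I+U\times\N$.

Let $f$ and $W$ be given. For $i\in I$ and a list $\vec S=S_1,\dots,S_n$ of subsets of $B$, put
\[ E(i,\vec S)=\{\vec c\in B^*\mid\exists\vec b\in B^n\ (S_k=\{b_k\}\text{ for all }k,\text{ and }W(i,\vec b,\vec c))\}. \]
Say that $g:U\times\N\to\Pow(B)$ is a \emph{code} for $(i,\vec S)$ if there are $V\subseteq U$, inhabited if $E(i,\vec S)$ is, and $h:V\to E(i,\vec S)$, such that
\[ g(u,k)=\{b\in B\mid u\in V\text{ and }b\text{ is the }k\text{th entry of }hu\}. \]
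By the choice of $U$, every $(i,\vec S)$ has a code. Now let
\[ C=1+I+(U\times\N)+\Pow(B)+\Pow(B)^{U\times\N}. \]
Let $R(s,c)$ say that $c$ is a code for $(i,\vec S)$ if $s=\langle i,S_1,\dots,S_n\rangle$, and that $c=g(u,k)$ if $s=\langle g,(u,k)\rangle$. For other lists there is no condition. These cases depend only on lengths and summands, so they are decidable, and every list is related to something.

Lemma~\ref{lem:total} gives a $K$-small $C'$ containing $I$, $U\times\N$ and all $\{fx\}$. Put $B'=\{b\mid\{b\}\in C'\}$, which is $K$-small. Suppose $\vec b\in(B')^*$ and $W(i,\vec b,\vec c)$ for some $\vec c$. Then $C'$ contains a code $g$ for $(i,\{b_1\},\dots,\{b_n\})$, and the associated $V$ has an element $u$. We have $W(i,\vec b,hu)$. The singleton of the $k$th entry of $hu$ is $g(u,k)$, which lies in $C'$. So $hu\in(B')^*$.
\end{proof}

\begin{theorem}\label{thm:sds}
\SDS\ holds if and only if every regular theory satisfies joint weak reflectivity.
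\end{theorem}

\begin{proof}
Assume \SDS. Given $\T$ and $A$, take $K$ from Proposition~\ref{prop:ls} for $X=|A|$ and $I=\Fun+\T$. Let $f:A\to B$ with $B\models\T$. For a function symbol $F$, let $W(F,\vec b,\vec c)$ mean $\vec c=\langle F^B(\vec b)\rangle$. For an axiom $\tau$, let $W(\tau,\vec b,\vec c)$ mean $B\models\psi_\tau(\vec b,\vec c)$. In both cases the lists are required to have the appropriate lengths.

The resulting $B'$ is closed under the function symbols. Horn formulas are absolute between $B$ and the induced substructure on $B'$, so the latter is a model of $\T$. Thus $f$ factors through a $K$-small model. The homomorphisms from $A$ to models carried by quotients of subsets of $K$ form a set, and we have shown it to be jointly weakly reflective.

Conversely, consider the axiom $\top\vdash_{x,y}\exists z\,(x\prec z\wedge y\prec z)$. Give $X$ the empty relation, take a jointly weakly reflective family $X\to M_i$, and put $K=\sum_i|M_i|$. Any map from $X$ to a directed $D$ extends to a homomorphism $M_i\to D$ for some $i$, whose image is directed and $K$-small.
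\end{proof}

\begin{scholium}\label{sch:geometric}
\SDS\ implies joint weak reflectivity for all geometric theories.
\end{scholium}

\begin{proof}
In the proof above, let $W(\tau,\vec b,\vec c)$ say that $\vec c$ witnesses some disjunct of the conclusion of $\tau$ at $\vec b$.
\end{proof}

Over \ZF, Usuba \cite{Usuba1} calls an uncountable well-ordered cardinal $\kappa$ \emph{weakly L\"owenheim--Skolem} if, whenever $\gamma<\kappa\le\alpha$ and $x\in V_\alpha$, there is an elementary submodel $Y$ of $V_\alpha$ with $V_\gamma\cup\{x\}\subseteq Y$ whose transitive collapse belongs to $V_\kappa$. He relates these cardinals to elementary submodels of arbitrary structures in \cite[\S2]{Usuba2}.

\begin{proposition}\label{prop:usuba}
(Over \ZF.) \SDS\ holds if and only if there is a proper class of weakly L\"owenheim--Skolem cardinals.
\end{proposition}

\begin{proof}
Suppose there is such a class. Given $X\subseteq V_\gamma$, take $\kappa>\gamma$ in it. For directed $(D,\prec)$ and $f:X\to D$, apply the definition to $x=(D,\prec,f)$ and a large limit $\alpha$. By elementarity $D\cap Y$ is directed and contains $f[X]$. It is $V_\kappa$-small, via the collapse.

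Conversely, assume \SDS\ and fix $\gamma$. Apply Proposition~\ref{prop:ls} with $X=V_\gamma+1$ and $I$ the set of formulas. By the Tarski--Vaught test we obtain $K$ such that, for all $\alpha>\gamma$ and $x\in V_\alpha$, some $K$-small elementary submodel of $V_\alpha$ contains $V_\gamma\cup\{x\}$. The collapse of such a submodel is determined by a binary relation on a subset of $K$. So all these collapses lie in one $V_\delta$. Let $F(\gamma)$ be the least $\delta$ such that, for all $\alpha>\gamma$ and $x\in V_\alpha$, some elementary submodel containing $V_\gamma\cup\{x\}$ has its collapse in $V_\delta$. The uncountable cardinals closed under $F$ form a proper class, and each is weakly L\"owenheim--Skolem.
\end{proof}

\section{Separating the principles}\label{sec:separation}

In this section the meta-theory is classical.

\subsection*{\WISC\ without joint weak reflectivity}

Joint weak reflectivity for $\top\vdash_x\exists y\,S(x,y)$ would provide one set $K$ such that every entire relation on an inhabited set is entire on an inhabited $K$-small subset. We will add, for arbitrarily large $\kappa$, a tree with no such subset of size less than $\kappa$, while preserving enough choice for \WISC.

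Trees with well-founded supports come from Jensen's proof that choice for families of a fixed well-ordered size does not imply \DC\ (see \cite[Ch.~8]{JechAC}). We combine a proper class of them along an Easton product, in the manner of Karagila \cite[\S4]{Karagila}, who used such a product to refute \WISC.

Fix a countable transitive model $M$ of $\ZFC+\ax{GCH}$, and an infinite regular cardinal $\mu$ of $M$. Below, $\kappa$ and $\lambda$ range over the regular cardinals of $M$ above $\mu$. Let $T_\kappa$ be the tree $\kappa^{<\omega}$.

\begin{definition}
(In $M$.) A \emph{condition} is a $2$-valued function on a set of triples $(\kappa,t,\alpha)$, with $t\in T_\kappa$ and $\alpha<\kappa$, such that for each regular $\gamma$, fewer than $\gamma$ of these triples have $\kappa\le\gamma$. The class $\PP$ of conditions is ordered by reverse inclusion.
\end{definition}

For regular $\nu\ge\mu$, splitting according to the first coordinate gives $\PP\cong\PP^{\le\nu}\times\PP^{>\nu}$. Here $|\PP^{\le\nu}|\le\nu$, and any union of at most $\nu$ pairwise compatible conditions in $\PP^{>\nu}$ is a condition.

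Let $G$ be generic. As $\PP$ is an Easton product of Cohen forcings, $M[G]$ has the same cofinalities as $M$, and satisfies \ZFC\ in the language with predicates for $M$ and $G$ (see \cite[Ch.~15]{JechST} and \cite[Ch.~2]{Friedman}). For each $\kappa$, the generic gives pairwise distinct sets $x_{\kappa,t}\subseteq\kappa$, for $t\in T_\kappa$, with canonical $\PP^{\le\kappa}$-names $\dot x_{\kappa,t}$.

\begin{definition}
(In $M$.) A \emph{symmetry} $\pi$ is a sequence of tree automorphisms $\pi_\kappa$ of the $T_\kappa$, trivial for all large $\kappa$. A \emph{support} $E$ is a sequence of subtrees $E_\kappa\subseteq T_\kappa$, each of size less than $\kappa$ and with no infinite branch, consisting of just the root for all large $\kappa$. Subtrees are nonempty and closed under initial segments.

Symmetries act on conditions and names, with $\pi\dot x_{\kappa,t}=\dot x_{\kappa,\pi_\kappa t}$. A name is \emph{supported by $E$} if it is fixed by every symmetry fixing each $E_\kappa$ pointwise. It is \emph{hereditarily symmetric} if it and all names occurring hereditarily in it have supports.
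\end{definition}

Supports are closed under binary unions and under symmetries. So the values of the hereditarily symmetric $\PP^{\le\lambda}$-names form a symmetric extension $N_\lambda$ of $M$, a transitive model of \ZF. These models increase with $\lambda$. Put $N=\bigcup_\lambda N_\lambda$.

Then $N$ is transitive and closed under the G\"odel operations. By Replacement in $M[G]$, every subset of $N$ in $M[G]$ is contained in some $N_\lambda$, and hence in some $V_\alpha^{N_\lambda}\in N$. A transitive class with these properties is a model of \ZF\ \cite[Thm.~13.9]{JechST}, so $N\models\ZF$.

Below we force only bounded formulas, always over some $\PP^{\le\lambda}$. We use the symmetry lemma: $p\Vdash\varphi(\dot a)$ if and only if $\pi p\Vdash\varphi(\pi\dot a)$.

The set $D_\kappa=\{x_{\kappa,t}\mid t\in T_\kappa\}$ and the entire relation $S_\kappa=\{(x_{\kappa,t},x_{\kappa,t\cat\alpha})\mid t\in T_\kappa,\ \alpha<\kappa\}$ belong to $N$, since their canonical names are fixed by all symmetries.

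\begin{lemma}\label{lem:large}
If $C\in N$ is a nonempty subset of $D_\kappa$ on which $S_\kappa$ is entire, then $C$ has size $\kappa$ in $M[G]$.
\end{lemma}

\begin{proof}
Let $\dot C$ be a name for $C$, supported by $E$. In $M[G]$ there is an infinite $S_\kappa$-chain in $C$. The tree $E_\kappa$ has a rank function in $M$, so it has no infinite branch in $M[G]$ either. Hence $x_{\kappa,t}\in C$ for some $t\notin E_\kappa$. Write $t=r\cat\alpha\cat w$, where $r\cat\alpha$ is the shortest initial segment of $t$ outside $E_\kappa$. Take $p\in G$ forcing $\dot x_{\kappa,t}\in\dot C$.

Let $q\le p$ and $\gamma<\kappa$. Choose $\beta<\kappa$ above $\gamma$ and $\alpha$, occurring in no node of $E_\kappa$ and in no node of $T_\kappa$ mentioned by $q$. Let $\pi$ exchange $r\cat\alpha\cat v$ with $r\cat\beta\cat v$ in $T_\kappa$, for all $v$, and fix everything else. Then $\pi$ fixes $E$ pointwise, $\pi q$ is compatible with $q$, and $\pi q\Vdash\dot x_{\kappa,r\cat\beta\cat w}\in\dot C$. By genericity, $x_{\kappa,r\cat\beta\cat w}\in C$ for unboundedly many $\beta<\kappa$. Since $\kappa$ is regular in $M[G]$, the claim follows.
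\end{proof}

For \WISC, the point is that any $\nu$ choices can be arranged to have a common support above $\nu$.

\begin{lemma}\label{lem:common}
Let $\nu\ge\mu$ be regular, and $\dot X$ a hereditarily symmetric $\PP^{\le\nu}$-name with $|\dom\dot X|\le\nu$. Let $e:Z\to\dot X^G$ be a cover in $N$. Then $M$ contains a support $E$ and a family $(\dot a_j)_{j\in J}$ of hereditarily symmetric names, with $|J|\le\nu$, such that:
\begin{enumerate}
\item each $\dot a_j$ has a support which agrees with $E$ at all $\kappa>\nu$;
\item each element of $\dot X^G$ has an $e$-preimage of the form $\dot a_j^G$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $\lambda>\nu$ and hereditarily symmetric $\PP^{\le\lambda}$-names $\dot Z,\dot e$, with a common support $F$. Work in $M$, and write conditions in $\PP^{\le\lambda}$ as pairs $(r,u)$, split at $\nu$. Let $(r^0,u^0)$ force that $\dot e$ is a cover $\dot Z\to\dot X$. By genericity it suffices to find an extension of $(r^0,u^0)$, a support and a family, such that (1) holds and (2) holds whenever that extension is in $G$.

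Let $J$ be the set of pairs $(\dot x,r)$ with $\dot x\in\dom\dot X$, $r\le r^0$ in $\PP^{\le\nu}$, and $r\Vdash\dot x\in\dot X$. Then $|J|\le\nu$. Go through $J$ in order type at most $\nu$, strengthening the upper part of the condition at each step and taking unions at limits. We obtain $u\le u^0$ and, for each $j=(\dot x,r)$, a condition $r_j\le r$ and a name $\dot z_j\in\dom\dot Z$ with
\begin{equation}\label{eq:forced}
(r_j,u)\Vdash(\dot z_j,\dot x)\in\dot e.
\end{equation}
Let $E^j$ be a support of $\dot z_j$, trivial above $\lambda$.

The union of the $E^j$ may have infinite branches, so we first move them apart. Fix $\kappa$ with $\nu<\kappa\le\lambda$. Let $L_\kappa$ be a subtree of size less than $\kappa$ containing $F_\kappa$, all the $E^j_\kappa$, and all nodes of $T_\kappa$ mentioned by $u$. For $j\in J$ and each minimal node $s\cat\alpha$ of $L_\kappa\setminus F_\kappa$, choose an ordinal $\beta<\kappa$ occurring in no node of $L_\kappa$, with all these ordinals distinct. Let $\sigma_{j,\kappa}$ exchange $s\cat\alpha\cat v$ with $s\cat\beta\cat v$, for all $v$ and each such minimal node. Then $\sigma_{j,\kappa}$ is a tree automorphism fixing $F_\kappa$ pointwise, and
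\begin{equation}\label{eq:disjoint}
\text{the sets }\sigma_{j,\kappa}[L_\kappa\setminus F_\kappa]\text{ are disjoint from each other and from }L_\kappa.
\end{equation}
Let $\sigma_j$ be the symmetry with these components, and trivial elsewhere. Put $\dot a_j=\sigma_j\dot z_j$.

For $\nu<\kappa\le\lambda$ put $E_\kappa=F_\kappa\cup\bigcup_j\sigma_{j,\kappa}[E^j_\kappa]$, and let $E$ be trivial elsewhere. Each $E_\kappa$ is a subtree of size less than $\kappa$. An infinite branch of $E_\kappa$ would contain a node $s\notin F_\kappa$, which by \eqref{eq:disjoint} lies in $\sigma_{j,\kappa}[E^j_\kappa]$ for just one $j$. Every later node of the branch lies in some subtree $\sigma_{i,\kappa}[E^i_\kappa]$; that subtree contains $s$, so $i=j$. Thus $E^j_\kappa$ would have an infinite branch, which is impossible. So $E$ is a support. Since $\dot a_j$ is supported by $\sigma_jE^j$, (1) holds.

The conditions $u$ and $\sigma_ju$ agree at nodes of $F$, and by \eqref{eq:disjoint} no two of them mention a common node outside $F$. So $u^*=u\cup\bigcup_j\sigma_ju$ is a condition. For $j=(\dot x,r)$, the symmetry $\sigma_j$ fixes $r_j$, $\dot x$ and $\dot e$, so \eqref{eq:forced} gives $(r_j,u^*)\Vdash(\dot a_j,\dot x)\in\dot e$.

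Suppose $(r^0,u^*)\in G$. Any element of $\dot X^G$ is $\dot x^G$ for some $(\dot x,r)\in J$ with $r\in G$. The conditions $r_j$, for $j=(\dot x,r')$ with $r'\le r$, are dense below $r$. So one of them is in $G$, and (2) follows.
\end{proof}

\begin{proposition}\label{prop:model}
The model $N$ satisfies \ZF, \WISC, and choice for $\mu$-indexed families. In $N$, joint weak reflectivity fails for the theory $\top\vdash_x\exists y\,S(x,y)$, and there are no weakly L\"owenheim--Skolem cardinals.
\end{proposition}

\begin{proof}
Let $X\in N$, and choose $\dot X$ and $\nu$ as in Lemma~\ref{lem:common} with $\dot X^G=X$. To bound the covers of $X$ we adapt the argument for Blass's principle of small violations of choice \cite{Blass}. Let $H$ be the group of symmetries trivial above $\nu$. For a support $F$ trivial above $\nu$, let $\dot c_F$ be the canonical name for the function $(\kappa,t)\mapsto x_{\kappa,t}$, where $\kappa\le\nu$ and $t\in F_\kappa$. It is supported by $F$. The canonical name for
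\[ K=\{(\pi\dot c_F)^G\mid\pi\in H,\ F\text{ a support trivial above }\nu\} \]
is fixed by all symmetries, so $K\in N$.

Given a cover $e:Z\to X$ in $N$, take $E$ and $(\dot a_j)_{j\in J}$ from Lemma~\ref{lem:common}, with $J\subseteq\nu$. Let $F^j$ be the part at or below $\nu$ of the support in (1). Consider
\[ \Phi=\bigl\{\bigl((j,(\pi\dot c_{F^j})^G),\,(\pi\dot a_j)^G\bigr)\bigm| j\in J,\ \pi\in H\bigr\}. \]
Its canonical name is fixed by $H$. It is also fixed by any symmetry which is trivial at and below $\nu$ and fixes $E$ pointwise, since such a symmetry commutes with $H$ and fixes each $\dot a_j$ and $\dot c_{F^j}$. So $\Phi\in N$.

Moreover $\Phi$ is a function. Indeed, if $(\pi\dot c_{F^j})^G=(\pi'\dot c_{F^j})^G$, then $\pi$ and $\pi'$ agree on $F^j$, because the $x_{\kappa,t}$ are distinct. Then $\pi^{-1}\pi'$ fixes a support of $\dot a_j$, and so $\pi\dot a_j=\pi'\dot a_j$.

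The intersection of $Z$ with the range of $\Phi$ is therefore $(\nu\times K)$-small in $N$, and by (2) it covers $X$. Since $\nu\times K$ does not depend on $e$, \WISC\ holds in $N$. If $X=\mu$, we may take $\nu=\mu$. Then $K$ is a singleton and the range of $\Phi$ is well-orderable in $N$, so $e$ has a section in $N$.

Next, suppose that in $N$ the one-point structure with empty relation has a jointly weakly reflective family of maps into models $B_i$. Take $\kappa$ greater than the size of $\sum_i|B_i|$ in $M[G]$. Some $B_i$ has a homomorphism to $(D_\kappa,S_\kappa)$ in $N$, and its image contradicts Lemma~\ref{lem:large}.

Similarly, suppose $\delta$ is weakly L\"owenheim--Skolem in $N$. Take $\kappa$ greater than the size of $V_\delta^N$ in $M[G]$, and apply the definition to $x=(D_\kappa,S_\kappa)$ and a large limit $\alpha$. Then $D_\kappa\cap Y$ contradicts Lemma~\ref{lem:large}.
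\end{proof}

\subsection*{Weakly initial covers without projective covers}

Work in \ZFC, and consider the Heyting-valued universe over the complete chain $[0,1]$. Like every such universe, it validates \IZF\ \cite{Grayson}, \cite[Ch.~8]{Bell}. This one was studied by Takeuti and Titani \cite{TT}, who observed that it validates dependent choice.

A name $X$ is a function from a set of names to $[0,1]$. Conjunction is interpreted by minimum, and existential quantification by supremum. Write $t\Vdash\varphi$ for $t\le\val\varphi$. Canonical names of distinct sets satisfy $\val{\check a=\check b}=0$. We use two evident facts:
\begin{itemize}
\item if $t\Vdash\exists x\,\varphi(x)$ and $t'<t$, then $t'\Vdash\varphi(x)$ for some name $x$;
\item if $t'\Vdash\varphi$ for all $t'<t$, then $t\Vdash\varphi$.
\end{itemize}

\begin{proposition}\label{prop:interval}
In the $[0,1]$-valued universe, \RDC\ and \WIC\ have value $1$, and \PAx\ has value $0$.
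\end{proposition}

\begin{proof}
For \RDC, suppose $t$ forces that $\rho$ is entire on a class $\alpha$, and that $\alpha(x_0)$. Given $t'<t$, take $t=t_0>t_1>\cdots>t'$. Recursively choose names with $t_{n+1}\Vdash\alpha(x_{n+1})\wedge\rho(x_n,x_{n+1})$. Then $t'$ forces that the $x_n$ form a chain as required. So $t$ forces that there is one.

For \WIC, let $X$ be a name, and put
\[ J=\{(x,s)\mid x\in\dom X,\ 0<s<X(x)\}. \]
For $j=(x,s)\in J$, let the name $Y_X$ give $\check\jmath$ the value $s$, and let the name $q_X$ give the pair $\langle\check\jmath,x\rangle$ the value $s$. Then $1$ forces that $q_X:Y_X\to X$ is a function, since distinct $\check\jmath$ are equal with value $0$. It also forces surjectivity, since $X(x)$ is the supremum of the corresponding $s$.

Suppose $t$ forces that $e:Z\to X$ is a cover, and let $t'<t$. For $j=(x,s)\in J$ we have $\min(s,t')<\min(X(x),t)$. So we can choose a name $z_j$ with $\min(s,t')\Vdash z_j\in Z\wedge e(z_j)=x$. Let $h$ give $\langle\check\jmath,z_j\rangle$ the value $s$. Then $t'$ forces that $h:Y_X\to Z$ and $eh=q_X$. Hence $t$ forces that $q_X$ factors through $e$, and $q_X$ is weakly initial with value $1$.

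For \PAx, let $X$ give $\check r$ the value $r$, for each $r\in(0,1]$. Suppose that $X$ has a projective cover with positive value. Then there are names $P,f,h$ and some $t>0$ forcing that $f:P\to X$ is a cover and that $h:P\to Y_P$ is a section of $q_P$.

Call a statement \emph{possible} if its value is positive. Since $[0,1]$ is a chain, finite conjunctions of possible statements are possible. Let $g:P\to W$ stand for either $f$ or $h$. We claim that for $x\in\dom P$ and $\check w\in\dom W$,
\begin{equation}\label{eq:possible}
\text{if }g(x)=\check w\text{ is possible, then }W(\check w)\ge\min(t,P(x)).
\end{equation}
Indeed, as $g$ is forced by $t$ to be a function, $g(x)=\check v$ has value $0$ for every $v\ne w$. So $\min(t,P(x))\le\val{\exists v\in W\ g(x)=v}\le W(\check w)$.

Choose $r$ with $0<r<t$. By surjectivity of $f$, there is a name $y$ for which $y\in P\wedge f(y)=\check r$ is possible. Then $h(y)=\check\jmath$ is possible for some $j=(x,s)$ with $x\in\dom P$ and $0<s<P(x)$. Since $q_P(\check\jmath)=x$ is possible and $h$ is a section, $x=y$ is possible. Hence so are $f(x)=\check r$ and $h(x)=\check\jmath$. By \eqref{eq:possible}, both $r$ and $s$ are at least $\min(t,P(x))$. This contradicts $r<t$ and $s<P(x)$.
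\end{proof}

We can now state the results together.

\begin{theorem}\label{thm:main}
Over \IZF, with no further hypotheses:
\begin{enumerate}
\item (Forssell--Lumsdaine.) Functorial weak reflectivity for all regular theories is equivalent to \AC.
\item Weak reflectivity for all regular theories is equivalent to \WIC.
\item Joint weak reflectivity for all regular theories is equivalent to \SDS, and to joint weak reflectivity for all geometric theories. Over \ZF, it is equivalent to the existence of a proper class of weakly L\"owenheim--Skolem cardinals.
\item $\PAx\Rightarrow\WIC\Rightarrow\SDS\Rightarrow\WISC$.
\end{enumerate}
If \ZF\ is consistent, then none of the implications in (4) reverses. More precisely, the following theories are consistent, where $\AC_\omega$ is countable choice:
\[ \IZF+\RDC+\WIC+\neg\PAx,\qquad \ZF+\SDS+\neg\WIC,\qquad \ZF+\AC_\omega+\WISC+\neg\SDS. \]
\end{theorem}

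\begin{proof}
Part (1) is quoted from \cite[\S5]{FL}. Part (2) is Theorem~\ref{thm:wic}. Part (3) is Theorem~\ref{thm:sds}, Scholium~\ref{sch:geometric} and Proposition~\ref{prop:usuba}. In (4), the middle implication follows from (2) and (3), and the last is Proposition~\ref{prop:sds-wisc}.

The first and third theories are consistent by Propositions~\ref{prop:interval} and~\ref{prop:model} respectively. For the second, every symmetric extension of a model of \ZFC\ by a set forcing has a proper class of weakly L\"owenheim--Skolem cardinals \cite[\S1]{Usuba1}, and so satisfies \SDS. In Cohen's first model \DC\ fails, and hence so does \WIC, by Proposition~\ref{prop:dc}.
\end{proof}

So the hypothesis \RDC\ in the equivalence of \WISC\ with joint weak reflectivity cannot be dropped. Nor can it be replaced by \RRS, excluded middle and countable choice together. We have not determined whether it can be weakened to \DC\ over \IZF; by \cite{FL}, a counter-model would have to refute \RRS. We also leave open whether \WIC\ implies \PAx\ over \ZF.

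\end{document}
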